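# Instability mechanism and wavelength selection in quenched charge density wave states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the patterns that form after a strong interaction quench in the half-filled square-lattice $t$-$V$ model, within the time-dependent Hartree dynamics in which they were found numerically. When the initial coupling $V_i$ is small, the uniform charge-density-wave (CDW) order evolves as a train of pulses. We show that this train is unstable for every final coupling $V_f>0$. A modulation at $\mathbf Q+\mathbf q$ grows between pulses and is transmitted through each pulse with amplitude $a q^2+o(q^2)$, where $a>0$ is found in closed form. The structure factor develops a ring around $\mathbf Q=(\pi,\pi)$, whose limiting line shape we compute exactly. The selected period scales as $V_i^{-1/4}$, with an explicit prefactor that decreases strictly with $V_f$. In the full nonlinear dynamics, seeds smaller than any given power of the initial order produce Ising domains of both signs. In a second limit, $V_f\to\infty$ with pulses that need not be separated, every nonzero wave vector inside the reduced Brillouin zone is unstable.

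## I. Introduction

A sudden increase of the interaction can make the order parameter of a fermionic system oscillate without damping. This phase-locked regime was established for spatially uniform condensates [1–4]. Whether it survives in an extended system depends on its stability against spatial modulations.

Yang, Yang, and Chern [5] examined this question for the checkerboard CDW of the $t$-$V$ model. In their simulations the oscillation collapses, and a ring grows in the structure factor around $\mathbf Q$. The modulation period decreases with $V_f$, and domains of opposite sign appear when $V_i$ is small. They left open both the mechanism and the dependence of the period on $V_f$. A later conference abstract attributes the instability to parametric resonance [6]. Related textures have been reported for superconductors and superfluids [7–10], the Holstein model [11], and the repulsive Hubbard model [12].

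Less is known analytically. The closest work is by Dzero, Yuzbashyan, and Altshuler [13], who treated a pairing oscillation of small amplitude. They kept the lowest harmonics, solved the resulting equation for the growth rate numerically, and found an instability near the inverse coherence length. Grankin and Galitski [14] related inhomogeneity in driven superconductors to a negative superfluid density. A strong quench produces oscillations of large amplitude, close to a homoclinic orbit. In classical field equations such orbits are generically unstable to modulations, as shown by Argentina and Coullet [15] and by Risler [16], and we borrow this geometric idea. Their results do not cover an order parameter coupled to a gapless continuum of fermions, and genericity does not decide the fate of a particular model.

In this paper we solve the stability problem for the actual post-quench trajectory in two strong-quench limits. Set the hopping to one, let $\epsilon_{\mathbf k}=-2(\cos k_x+\cos k_y)$, and let $\langle\cdot\rangle$ be the Brillouin-zone average. Define $u>0$ by
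$$
2V_f\left\langle \frac{|\epsilon|}{\epsilon^2+u^2}\right\rangle=1. \tag{1}
$$
Put $X=\epsilon^2/u^2$, and let an overbar denote the normalized average with weight $|\epsilon|/(\epsilon^2+u^2)^2$. The instability is governed by two positive numbers,
$$
a=\tfrac1{64}\,\overline{(1+X)(2+X)},\qquad \ell^2=\tfrac1{32}\,\overline{(2+X)(3+X)}. \tag{2}
$$
With $\Delta_i$ the initial CDW amplitude, our main results are the following.

1. Fix any $V_f>0$ and let $V_i\to0$. After $n$ oscillations, infinitesimal white noise in the site phases has been amplified into a ring,
$$
S(\mathbf Q+\mathbf q)\propto (ye^{-y})^{2n},\qquad y=\Big(\frac{\lambda q}{2\pi}\Big)^2,\qquad \lambda=2\pi\ell\sqrt{2\ln\frac1{2\Delta_i}}. \tag{3}
$$
This holds in a fixed neighborhood of $\mathbf Q$ for all $V_f$, and over the whole zone for $V_f\ge5/4$. The length $\ell$ decreases strictly with $V_f$.

2. In the same limit, the nonlinear dynamics turns a seed smaller than any prescribed power of $\Delta_i$ into CDW stripes of alternating sign and finite amplitude.

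3. For $V_f\to\infty$ at any fixed value of $\Delta_i\sqrt{V_f}$, every mode with $0<|q_x|+|q_y|<\pi$ has a real Floquet multiplier larger than one.

Section II sets up the linearized von Neumann equation. Section III derives the pulse train, and Sec. IV computes the transmission of a modulation through one pulse. The three results are proved in Sec. V, and Sec. VI discusses their scope.

## II. Von Neumann equation and its linearization

As in the simulations of Ref. [5], we keep the Hartree term and omit exchange. On the infinite lattice, with time $\tau=2t/\hbar$, the single-particle density matrix obeys
$$
2i\dot\rho=[H_0+v,\rho],\qquad v_j=V_f{\sum_l}'\big(\rho_{ll}-\tfrac12\big). \tag{4}
$$
Here $H_0$ is the hopping matrix and the sum runs over the neighbors of $j$. We write $g=2V_f$ and $\gamma_{\mathbf q}=(\cos q_x+\cos q_y)/2$. The local CDW order is measured by $M_j=2g\,e^{i\mathbf Q\cdot\mathbf r_j}(\frac12-\rho_{jj})$.

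Let $R_{\mathbf p}(\mathbf k)$ be the $2\times2$ block of $\rho$ that takes the momenta $(\mathbf k,\mathbf k+\mathbf Q)$ to $(\mathbf k+\mathbf p,\mathbf k+\mathbf p+\mathbf Q)$. In this basis $H_0=\epsilon_{\mathbf k}\sigma^z$. Apart from a constant, the corresponding block of $v$ is
$$
g\gamma_{\mathbf p}\big(\langle{\rm tr}\,R_{\mathbf p}\rangle-\sigma^x\langle{\rm tr}\,\sigma^xR_{\mathbf p}\rangle\big). \tag{5}
$$
A uniform state has only $R_0=(1+\mathbf s\cdot\boldsymbol\sigma)/2$. Then $M_j=m$, and the Anderson pseudospins satisfy
$$
\dot{\mathbf s}=(m,0,\epsilon)\times\mathbf s,\qquad m=-g\langle s_x\rangle. \tag{6}
$$
The initial state is $\mathbf s=-(m_i,0,\epsilon)/E$, with $E=(\epsilon^2+m_i^2)^{1/2}$ and $2V_i\langle1/E\rangle=1$. Our small parameter and its logarithm are
$$
\delta=\langle m_i/E\rangle=2\Delta_i,\qquad L=\ln(1/\delta).
$$
The density of states is $N(\epsilon)=[4\pi\,{\rm AGM}(1,|\epsilon|/4)]^{-1}$ for $|\epsilon|<4$, where AGM is the arithmetic-geometric mean. Near zero, $N\simeq\ln(1/|\epsilon|)/2\pi^2$. It follows that Eq. (1) has exactly one root for every $V_f$. It also follows that, as $V_i\to0$,
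$$
L\simeq\pi/\sqrt{V_i},\qquad m_i=2V_i\delta=o(\delta).
$$

We use the norm $\|x\|=\langle|x|\rangle$ for functions of $\mathbf k$. In this norm the initial state lies within $2\delta$ of the Fermi sea $\mathbf s^F=(0,0,-{\rm sgn}\,\epsilon)$. Constants in estimates may depend on $V_f$ and on the number of oscillations $n$, but not on $\delta$.

We seed inhomogeneity by a phase kick at $\tau=0$,
$$
\rho\to e^{-i\Phi/2}\rho\, e^{i\Phi/2},\qquad \Phi_j=2\vartheta\, e^{i\mathbf Q\cdot\mathbf r_j}\cos(\mathbf q\cdot\mathbf r_j). \tag{7}
$$
The kicked state is a Slater determinant with unchanged density. Write $\epsilon'=\epsilon_{\mathbf k+\mathbf q}$, $\xi=(\epsilon'+\epsilon)/2$, and $\eta=(\epsilon'-\epsilon)/2$. The linear response is determined by the real system
$$
\dot x=Jx+bW,\qquad b=-g\gamma_{\mathbf q}\langle x_1\rangle,\qquad x(0)=W(0), \tag{8}
$$
where
$$
Jx=(-\xi x_2,\ \xi x_1-mx_3,\ mx_2-\eta x_4,\ \eta x_3),\qquad W=(0,-s_z,s_y,s_x).
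$$

To derive it, write $R_{\mathbf q}=\vartheta(x_1\sigma^x+x_2\sigma^y+x_3\sigma^z-ix_4)/2$ and suppose first that $\langle x_4\rangle=0$. Linearizing Eq. (4) gives Eq. (8) with $W$ replaced by $[W(\epsilon)+ZW(\epsilon')]/2$, where $Z={\rm diag}(1,1,1,-1)$. The reflection $\mathbf k\to-\mathbf k-\mathbf q$ exchanges $\epsilon$ and $\epsilon'$ and sends $J$ to $ZJZ$. So if $x$ solves Eq. (8), then $[x(\mathbf k)+Zx(-\mathbf k-\mathbf q)]/2$ solves the linearized equation. It has $\langle x_4\rangle=0$, as supposed, and the same $\langle x_1\rangle$ as $x$.

To first order in $\vartheta$ we therefore have
$$
M_j=m+2\vartheta\,G_{\mathbf q}(\tau)\cos(\mathbf q\cdot\mathbf r_j),\qquad G_{\mathbf q}=-g\langle x_1\rangle .
$$
For independent, identically distributed infinitesimal phases $\Phi_j$, the diffuse part of the mean structure factor is $S(\mathbf Q+\mathbf q)\propto G_{\mathbf q}^2$.

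At the Fermi sea, Eq. (8) becomes $\dot x=\mathcal L_{\mathbf q}x$. The operator $\mathcal L_{\mathbf q}$ is bounded and norm-continuous in $\mathbf q$. It is a rank-one perturbation of multiplication by an antisymmetric matrix. Its spectrum off the imaginary axis therefore consists of the zeros of
$$
D_{\mathbf q}(z)=1-g\gamma_{\mathbf q}\Big\langle\frac{\xi\,{\rm sgn}\,\epsilon}{z^2+\xi^2}\Big\rangle
=1-g\gamma_{\mathbf q}\Big\langle\frac{|\xi|\,\mathbf 1_{\epsilon\epsilon'>0}}{z^2+\xi^2}\Big\rangle. \tag{9}
$$
The second form follows from the same reflection. Its weight is positive, so there is at most one pair of such zeros, $z=\pm u_{\mathbf q}$, and they are real and simple. We set $u_{\mathbf q}=0$ when there are none. By Eq. (1), $u_0=u$.

A contour integral of the resolvent shows that the imaginary part of the spectrum contributes at most $C_\alpha e^{\alpha\tau}$ to $e^{\mathcal L_{\mathbf q}\tau}$, for any $\alpha>0$. Hence, uniformly for small $q$,
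$$
e^{(\mathcal L_{\mathbf q}-u_{\mathbf q})\tau}=P_{\mathbf q}+O(e^{-u\tau/2}),\qquad\tau\ge0, \tag{10}
$$
where $P_{\mathbf q}$ is the rank-one projector on the growing mode. For the kicked Fermi sea, the Laplace transform of $G_{\mathbf q}$ is $(1-D_{\mathbf q})/(\gamma_{\mathbf q}D_{\mathbf q})$. The growing mode thus enters $G_{\mathbf q}$ with the positive amplitude $\beta_{\mathbf q}=1/[\gamma_{\mathbf q}D_{\mathbf q}'(u_{\mathbf q})]$.

## III. Pulse train of the Anderson pseudospins

Let $f=1/(\epsilon^2+u^2)$ and $I=\langle|\epsilon|f^2\rangle$. Equation (6) has the pulse solution of Barankov, Levitov, and Spivak [1],
$$
m_*=2u\,{\rm sech}\,u\tau,\qquad \mathbf s_*=\mathbf s^F+f\,{\rm sgn}\,\epsilon\;\big(-\epsilon m_*,\ \dot m_*,\ m_*^2/2\big). \tag{11}
$$
It satisfies $\ddot m_*=u^2m_*-m_*^3/2$, and it tends to the Fermi sea as $\tau\to\pm\infty$.

Trains of such pulses are familiar [1,2], but we need an error bound for the true trajectory. Fix $n\ge1$ and let $T_n=2nL/u$. We show that there are times $\tau_j=(2j-1+o(1))L/u$ such that, on $[0,T_n]$,
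$$
\Big\|\mathbf s-\mathbf s^F-\sum_{j=1}^n\big[\mathbf s_*(\tau-\tau_j)-\mathbf s^F\big]\Big\|=O(\delta^{1/4}). \tag{12}
$$
The corresponding estimate for $m$ then follows from Eq. (6).

Introduce three moments, which are essentially the Lax vector of Refs. [3,4] at the imaginary energy $iu$:
$$
\mu=-\langle fs_x\rangle/I,\qquad p=\langle\epsilon fs_y\rangle/I,\qquad \zeta=\langle\epsilon f(s_z+{\rm sgn}\,\epsilon)\rangle/I.
$$
Equations (1) and (6) give exactly
$$
\dot\mu=p,\qquad\dot p=u^2\mu-m\zeta,\qquad\dot\zeta=mp. \tag{13}
$$
Thus $u^2\mu^2-p^2-\zeta^2$ is conserved. Initially $p=0$ and $\mu\asymp\delta$. Also $\zeta=O(m_i)=o(\delta)$, because $|\epsilon|(1-|\epsilon|/E)\le m_i$. The conserved quantity is therefore positive and of order $\delta^2$, so $\mu\ge c\delta$ at all times, with $c>0$.

Define the remainder $\mathbf w$ by
$$
\mathbf s=\mathbf s^F+f\,{\rm sgn}\,\epsilon\,(-\epsilon\mu,p,\zeta)+\mathbf w .
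$$
By construction $\langle fw_x\rangle=\langle\epsilon fw_y\rangle=\langle\epsilon fw_z\rangle=0$ and $m-\mu=-g\langle w_x\rangle$. Substituting in Eq. (6) and using Eq. (13) gives
$$
\dot{\mathbf w}=\mathcal L_0\mathbf w+m\,\mathbf e_x\times\mathbf w,
$$
where $\mathcal L_0$ is restricted to its first three components.

By Eq. (13), the left eigenvectors of $\mathcal L_0$ with eigenvalues $\pm u$ are the functionals $u\mu\pm p$. They annihilate both $\mathbf w$ and $\mathbf e_x\times\mathbf w$, so only the imaginary spectrum acts on the remainder. Duhamel's formula and Gronwall's inequality give, for every $\alpha>0$,
$$
\|\mathbf w(\tau)\|\le C_\alpha\,\delta\,\exp\Big(\alpha\tau+C_\alpha\int_0^\tau|m|\,d\tau'\Big). \tag{14}
$$

Now fix $0<\alpha_1<1/4$, and put $d=\delta^{1-\alpha_1}$ and $\nu=\zeta-\mu^2/2$. Consider the longest initial part of $[0,T_{n+1}]$ on which $\|\mathbf w\|\le d/L^2$ and $|\nu|\le d$. There the conservation law bounds $\mu$ and $p$. Since $\dot\nu=(m-\mu)p$, we in fact have $\nu=O(d/L)$. Equation (13) and the conservation law become
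$$
\ddot\mu=u^2\mu-\tfrac12\mu^3+O(d\mu+d^2),\qquad
\dot\mu^2=u^2\mu^2-\tfrac14\mu^4+O(d\mu^2+d^2). \tag{15}
$$
The first error is $O(\delta^{1/2}\mu)$, because $\mu\ge c\delta$. The second equation allows turning points only at $\mu=2u+O(d)$ and at values $\mu_{\min}\in[c\delta,Cd]$. The motion passes through three ranges.

- For $\mu\le\delta^{1/4}$, the first equation gives $\mu=(1+o(1))\,\mu_{\min}\cosh u(\tau-\tau_{\min})$.
- For $\delta^{1/4}\le\mu\le u$, the second gives $|\dot\mu|=\mu(u^2-\mu^2/4)^{1/2}[1+O(\delta^{1/2})]$.
- The excursion above $\mu=u$ lasts a time $O(1)$ and is an $O(\delta^{1/2})$ perturbation of that of $m_*$.

Each passage between a minimum and a maximum thus takes a time $u^{-1}\ln(1/\mu_{\min})+O(1)$ and contributes $O(1)$ to $\int|m|\,d\tau$. The number of passages is bounded. With $\alpha$ small enough, Eq. (14) then gives $\|\mathbf w\|=o(d/L^2)$. Both assumed bounds have been improved, so they hold on all of $[0,T_{n+1}]$.

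Let $\tau_j$ be the successive maxima of $\mu$. In the upper two ranges, $(\mu,p,\zeta)$ agrees with $(m_*,\dot m_*,m_*^2/2)$ at time $\tau-\tau_j$ to within $O(L\delta^{1/2})$. In the lowest range both are $O(\delta^{1/4})$. This proves Eq. (12). The formula for $\tau_j$ follows because $\alpha_1$ can be taken arbitrarily small.

## IV. Transmission of a modulation through one pulse

In this section the background is the single pulse (11), and we drop the asterisk. The function $\tilde x=e^{-u_{\mathbf q}\tau}x$ obeys
$$
\dot{\tilde x}=[\mathcal L_{\mathbf q}-u_{\mathbf q}+K(\tau)]\tilde x,\qquad \|K\|\le C\big(|m|+\|\mathbf s-\mathbf s^F\|\big). \tag{16}
$$
On the pulse, $\|K\|\le Ce^{-u|\tau|}$. By Eq. (10), the Dyson series in $K$ converges absolutely and uniformly, and its outermost free propagators tend to $P_{\mathbf q}$. Since $P_{\mathbf q}$ has rank one, the propagator from $-\tau_-$ to $\tau_+$ is
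$$
A(\mathbf q)P_{\mathbf q}+O\big(e^{-u\min(\tau_-,\tau_+)/2}\big). \tag{17}
$$
This defines a real transmission amplitude $A(\mathbf q)$, continuous in $\mathbf q$.

Let $x$ be the solution that starts on the growing mode, normalized by $b\simeq e^{u_{\mathbf q}\tau}$ as $\tau\to-\infty$. It is continuous in $\mathbf q$ and satisfies $\|x\|\le Ce^{u_{\mathbf q}\tau}$. For $\tau>0$,
$$
b=e^{u_{\mathbf q}\tau}\big[A+O(e^{-u\tau/2})\big].
$$
At $\mathbf q=0$ this solution is a time translation of the pulse:
$$
x=\frac{1}{4u^2}\big(\dot{\mathbf s},\,-|\epsilon|fm^2/2\big),\qquad b=\frac{\dot m}{4u^2}. \tag{18}
$$
It decays at late times, so $A(0)=0$. The pulse converts the uniform growing mode entirely into the decaying one. We now show that the conversion is incomplete at small $q\ne0$.

Two lattice identities are needed. For any bounded function $h(\epsilon)$,
$$
\langle h\eta\rangle=-\frac{q^2}{8}\langle\epsilon h\rangle+O(q^3),\qquad
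\langle h\eta^2\rangle=\frac{q^2}{8}\Big\langle\epsilon\int_0^\epsilon h\Big\rangle+O(q^3). \tag{19}
$$
The first follows from $\langle h\epsilon'\rangle=\gamma_{\mathbf q}\langle h\epsilon\rangle$. The second follows from $\eta=\mathbf q\cdot\nabla\epsilon/2+O(q^2)$, square symmetry, and an integration by parts with $\nabla^2\epsilon=-\epsilon$.

Let $F(\xi)=\xi/(\xi^2+u^2)$. We expand $F(\epsilon+\eta)$ to second order in $\eta$ and apply Eq. (19). The step function ${\rm sgn}\,\epsilon$ is never differentiated. The result is
$$
\begin{aligned}
\Pi\equiv\frac1{g\gamma_{\mathbf q}}-\langle F(\xi)\,{\rm sgn}\,\epsilon\rangle
&=\frac{q^2}{16}\big\langle|\epsilon|\,[4f+F'(\epsilon)+F'(0)]\big\rangle+O(q^3)\\
&=\frac{q^2u^2I}{16}\,\overline{(2+X)(3+X)}+O(q^3).
\end{aligned} \tag{20}
$$
Now $\Pi=D_{\mathbf q}(u)/(g\gamma_{\mathbf q})$ and $D_0'(u)=2guI$. Hence $\Pi/(u-u_{\mathbf q})\to2uI$, and
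$$
u_{\mathbf q}=u\,[1-\ell^2q^2+o(q^2)], \tag{21}
$$
with $\ell$ given by Eq. (2).

To find $A$ we use a Melnikov-type identity. Let $Y(\tau)=\frac12\int_\tau^\infty m^2\,d\tau'$ and define
$$
\Psi=\frac{\big(u^2m,\ \xi\dot m,\ \xi m^2/2,\ -\eta\xi Y\big)}{\xi^2+u^2}.
$$
Using $\ddot m=u^2m-m^3/2$ and Eq. (11), one checks component by component that
$$
\dot\Psi=J\Psi+\dot m\,e_1-\eta^2F(\xi)Y\,e_3,\qquad
\Psi\cdot W=F(\xi)\,{\rm sgn}\,\epsilon\;(\dot m+\eta\epsilon f\,mY).
$$
Because $J$ is antisymmetric, Eq. (8) gives the exact relation
$$
\frac{d}{d\tau}\langle\Psi\cdot x\rangle=-\Pi\,b\,\dot m+\langle|\epsilon|f\eta F(\xi)\rangle\,b\,mY-Y\langle\eta^2F(\xi)\,x_3\rangle. \tag{22}
$$
For small $q\neq0$ the left side integrates to zero over the real line. At early times $\Psi$ is bounded and $x\to0$. At late times $\Psi=O(e^{-u\tau})$, while $x$ grows at most at the smaller rate $u_{\mathbf q}$.

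All three coefficients on the right are $O(q^2)$. In the first term, split $b=Ae^{u_{\mathbf q}\tau}\mathbf 1_{\tau>0}+\tilde b$. The first piece contributes
$$
A\,\Pi\Big[\frac{4u^2}{u-u_{\mathbf q}}+O(1)\Big]=8u^3IA\,[1+o(1)].
$$
After division by $q^2$, every remaining integrand is dominated by $Ce^{-u|\tau|/2}$. We may therefore replace $\tilde b$, $b$, and $x_3$ by their values (18), with an error $o(q^2)$. In particular, $x_3\to f\,{\rm sgn}\,\epsilon\;m\dot m/4u^2$. The time integrals are
$$
\int\dot m^2\,d\tau=\frac{8u^3}{3},\qquad\int m\dot m\,Y\,d\tau=\frac14\int m^4\,d\tau=\frac{16u^3}{3}.
$$
We obtain
$$
8u^3IA\,[1+o(1)]=\frac{2u}{3}(\Pi-2\Pi_1)+o(q^2),\qquad
\Pi_1=\langle f\,{\rm sgn}\,\epsilon\;F(\xi)\,\eta(\epsilon-\eta)\rangle. \tag{23}
$$

To second order, $\Pi_1=\langle{\rm sgn}\,\epsilon\,(\epsilon^2f^2\eta-2\epsilon^3f^3\eta^2)\rangle$. Since $d(\epsilon^4f^2)/d\epsilon=4u^2\epsilon^3f^3$, Eq. (19) gives
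$$
\Pi_1=-\frac{q^2u^2I}{16}\,\overline{X(2+X)}+O(q^3).
$$
Combining this with Eq. (20) yields $\Pi-2\Pi_1=\frac3{16}q^2u^2I\,\overline{(1+X)(2+X)}+O(q^3)$. Therefore
$$
A(\mathbf q)=a\,q^2+o(q^2), \tag{24}
$$
with $a$ given by Eq. (2). In particular $a>1/32$ at every coupling.

## V. Pattern formation

### A. Ring in the structure factor

We return to the true trajectory. Cut $[0,T_n]$ halfway between successive pulses. Each of the $n$ pieces extends a time $(1+o(1))L/u$ on both sides of its pulse.

By Eq. (12), $\int\|K\|\,d\tau$ is bounded, so the propagator of Eq. (16) is bounded. Replacing $K$ in one piece by its single-pulse form changes that propagator by $O(L\delta^{1/4})$. Multiplying $n$ factors of the form (17) gives
$$
G_{\mathbf q}(T_n)=e^{u_{\mathbf q}T_n}\big[\beta_{\mathbf q}A(\mathbf q)^n+O(\delta^{1/5})\big]. \tag{25}
$$
This holds uniformly in a disk $q\le q_0$ that does not depend on $\delta$.

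Choose $q_0$ so small that $0<A\le2aq^2$ and $3u/4<u_{\mathbf q}\le u(1-\ell^2q^2/2)$ for $0<q\le q_0$. Put $y=2L\ell^2q^2$. Equations (21), (24), and (25) give
$$
G_{\mathbf q}(T_n)=\beta_0\Big(\frac{a}{2L\ell^2\delta^2}\Big)^n\big[(ye^{-y})^n+o(1)\big]. \tag{26}
$$
The error is uniform in the disk. For bounded $y$ this follows from the expansions. For large $y$ the bracket is bounded by $Cy^ne^{-ny/2}+o(1)$.

Outside the disk, Gronwall's inequality gives $|G_{\mathbf q}(T_n)|\le Ce^{u'T_n}$ for any $u'>\max_{q\ge q_0}u_{\mathbf q}$. The Appendix shows that this maximum is below $u$ when $V_f\ge5/4$. These modes are then smaller than the ring by a power of $\delta$, and Eq. (26) holds over the whole zone. Squaring it proves Eq. (3).

The ring results from two competing effects. Long waves grow fastest between pulses, but each pulse suppresses them by the factor $aq^2$. The optimum is at $y=1$, so that
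$$
\lambda=2\pi\ell\sqrt{2L}\simeq(2\pi)^{3/2}\,\ell\;V_i^{-1/4}. \tag{27}
$$
At the times $T_n$ the radius is independent of $n$. For large $n$ the limiting radial profile is Gaussian, with relative width $1/\sqrt{8n}$. The ring is circular even though the Fermi surface is a square, because Eqs. (21) and (24) are isotropic.

It remains to show that $\ell$ decreases with $V_f$. Under the overbar, $X$ has a density proportional to $N(u\sqrt X)/(1+X)^2$. Arithmetic means, geometric means, and limits all preserve log-convexity, so ${\rm AGM}(1,e^s/4)$ is log-convex in $s$. Hence $N(e^s)$, extended by zero beyond the band edge, is log-concave.

For $u_2>u_1$, the ratio $N(u_2\sqrt X)/N(u_1\sqrt X)$ is therefore nonincreasing in $X$, and it is not constant. So the average of a strictly increasing function of $X$ decreases strictly with $u$. Since $u$ increases with $V_f$, the length $\ell$ decreases strictly, with limit $\sqrt3/4$ as $V_f\to\infty$. Both the period and the inverse width of the ring thus shrink as $V_f$ grows. These are the two trends that Ref. [5] found in the developed patterns.

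### B. Domains of opposite sign

Fix any $V_f>0$ and a wave vector with $q_x=q_y$ and $0<q\le q_0$. Apply the kick (7) with
$$
\vartheta=c\,e^{-u_{\mathbf q}T_n}=c\,\delta^{2nu_{\mathbf q}/u}.
$$
We show that, for all sufficiently small $c>0$ independent of $\delta$, the solution of the full nonlinear Eq. (4) satisfies
$$
M_j(T_n)=2c\,\beta_{\mathbf q}A(\mathbf q)^n\cos(\mathbf q\cdot\mathbf r_j)+O(c^2)+o(1), \tag{28}
$$
uniformly in $j$ as $\delta\to0$. The argument is the standard passage from linear to nonlinear instability [17].

Expand the deviation from the uniform solution in blocks $R_{l\mathbf q}$, $l\in\mathbb Z$, with norm $\sum_l\|R_{l\mathbf q}\|$. For commensurate $\mathbf q$ we keep $l$ as a formal label. By Eq. (5), the nonlinearity is a bounded quadratic map in this norm, and the linear part is diagonal in $l$.

At the Fermi sea, a general block $\mathbf p$ splits into the pairs $(x_1,x_2)$ and $(x_3,x_4)$. Their dispersion functions are $D_{\mathbf p}$ and $D_{\mathbf p+\mathbf Q}$. All the vectors $l\mathbf q$ and $l\mathbf q+\mathbf Q$ lie on the zone diagonal, where the growth rate is at most $u$ for every $V_f$ (see the Appendix). The pulses add a perturbation with bounded time integral. The linear propagator is therefore bounded by $Ce^{u'(\tau-\tau')}$, uniformly in $l$, for any $u'>u$. We choose $u'<2u_{\mathbf q}$.

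The linear solution has norm at most $C_1\vartheta e^{u_{\mathbf q}\tau}$. As long as the full deviation is below twice this bound, Duhamel's formula bounds the difference between the two by
$$
C\vartheta^2e^{u'\tau}+C\int_0^\tau e^{u'(\tau-\tau')}\vartheta^2e^{2u_{\mathbf q}\tau'}d\tau'\le C_2\big(\vartheta e^{u_{\mathbf q}\tau}\big)^2 .
$$
For $c<C_1/C_2$ the estimate continues up to $T_n$. Equation (25) and $m(T_n)=o(1)$ then give Eq. (28).

Since $A(\mathbf q)\neq0$, the local order forms stripes of both signs, and their amplitude stays finite as $\delta\to0$. The seed is at most $c\,\delta^{3n/2}$, with $n$ arbitrary. By contrast, Eq. (12) shows that the unperturbed order never falls below $-o(1)$. This gives a mechanism for the sign-reversed domains seen at small $V_i$ in Ref. [5].

### C. Strong coupling

The pulses need not be separated if $V_f$ is large. Let $\omega^2=g\langle|\epsilon|\rangle$, where $\langle|\epsilon|\rangle=16/\pi^2$. Take $V_f\to\infty$ at fixed
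$$
\Omega=g\delta/\omega=\pi\Delta_i\sqrt{V_f/2}>0.
$$
Let primes here denote derivatives with respect to $\omega\tau$. Put $m=\omega\theta'$ and $b=\omega\psi'$, with $\theta(0)=0$ and $\psi(0)=1$. Differentiating the self-consistency conditions gives
$$
\theta''=\frac{\langle\epsilon s_y\rangle}{\langle|\epsilon|\rangle},\qquad
\psi''=\gamma_{\mathbf q}\frac{\langle\xi x_2\rangle}{\langle|\epsilon|\rangle},\qquad \theta'(0)=\Omega,\quad\psi'(0)=0 .
$$

In the rescaled equations for $\mathbf s$ and $x$, every term containing $\epsilon$, $\xi$, or $\eta$ carries a factor $1/\omega$. The combined system is polynomial with bounded coefficients, and $\mathbf s(0)\to\mathbf s^F$ in norm. On bounded intervals of $\omega\tau$, its solution therefore converges to the one at $1/\omega=0$. That solution is $\mathbf s={\rm sgn}\,\epsilon\,(0,\sin\theta,-\cos\theta)$ and $x=\psi W$, with
$$
\theta''=\sin\theta,\qquad\psi''=\kappa\cos\theta\;\psi,\qquad\kappa=\tfrac12\gamma_{\mathbf q}(1+\gamma_{\mathbf q}). \tag{29}
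$$
Since $\theta'^2=\Omega^2+4\sin^2(\theta/2)>0$, the uniform CDW is a rotating pendulum. Let $T$ be its period.

Substituting $\psi=(\theta')^\kappa\chi$ gives
$$
\big[(\theta')^{2\kappa}\chi'\big]'=\kappa(1-\kappa)\,(\theta')^{2\kappa-2}\sin^2\!\theta\;\chi,\qquad\chi(0)>0,\quad\chi'(0)=0. \tag{30}
$$
For $0<\kappa<1$ the function $\chi$ increases, so $\psi(T)>1$. The coefficient $\cos\theta$ is even in time, so $\psi(T)$ is half the trace of the monodromy matrix. There is thus a real Floquet multiplier $\Lambda>1$, and $\psi(nT)=(\Lambda^n+\Lambda^{-n})/2$.

The condition $0<\kappa<1$ is equivalent to $0<|q_x|+|q_y|<\pi$, which proves the third result. At $\kappa=0$ and $\kappa=1$, Eq. (30) gives $\Lambda=1$. The fastest modes in this region therefore lie on closed level curves of $\cos q_x+\cos q_y$ that surround $\mathbf Q$.

Equation (29) also gives an independent check of Sec. IV. On the separatrix, $\cos\theta=1-2\,{\rm sech}^2\omega\tau$, and the growth rate far from the pulse is $\omega\sqrt\kappa$. The standard Pöschl–Teller connection formula gives
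$$
A=\frac{\Gamma(\sqrt\kappa)\,\Gamma(1+\sqrt\kappa)}{\Gamma(\sqrt\kappa-l)\,\Gamma(1+\sqrt\kappa+l)},\qquad l(l+1)=2\kappa .
$$
For small $q$ we have $\kappa\simeq1-3q^2/8$ and $\sqrt\kappa-l\simeq q^2/16$. Hence $A\simeq q^2/32$ and $\ell^2=3/16$, in agreement with Eq. (2) at $X\to0$.

## VI. Conclusion and outlook

We have identified the instability behind pattern formation in the strongly quenched $t$-$V$ model. Between pulses the system returns close to the unstable Fermi sea. Each pulse cancels the growing mode exactly at $\mathbf Q$, but transmits a fraction $aq^2$ of it at $\mathbf Q+\mathbf q$. This produces a ring with an explicit radius and line shape, and it leads to Ising domains of both signs. To our knowledge, these are the first closed-form results for the pattern selected by a large-amplitude oscillation of a fermionic order parameter.

The analysis also resolves a difficulty raised in Ref. [5], that two unstable modes cannot share the momentum $\mathbf Q$ of the CDW. The modes $\mathbf Q\pm\mathbf q$ have total momentum $2\mathbf Q\equiv0$. The pump in Eq. (29) is $\cos\theta$, which is proportional to the kinetic energy. It is even under the $Z_2$ symmetry and carries no momentum.

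Our results concern the Hartree dynamics, a fixed but arbitrary number of oscillations, and the two limits stated in Sec. I. Since $L$ grows only as $V_i^{-1/2}$, corrections to Eq. (27) may be sizable at the couplings simulated in Ref. [5], and we claim only qualitative agreement there. The saturated labyrinths, the Landau-damped regime, and the effects of exchange and collisions remain open.

## Appendix: The largest growth rate of the Fermi sea

We show that $u_{\mathbf q}<u$ for $\mathbf q\ne0$ if either $q_x=q_y$ or $V_f\ge5/4$. By Eq. (9), it suffices to prove $D_{\mathbf q}(u)>0$ when $\gamma_{\mathbf q}>0$.

Shift $\mathbf k$ by $-\mathbf q/2$, and set $k_\pm=(k_x\pm k_y)/2$ and $q_\pm=(q_x\pm q_y)/4$. Then $|q_\pm|<\pi/4$ and $\gamma_{\mathbf q}=\cos2q_+\cos2q_-$. The angles $k_\pm$ may be averaged independently over full periods. We have
$$
\epsilon\epsilon'=16\prod_\pm(\cos^2k_\pm-\sin^2q_\pm),\qquad
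\xi=-4\prod_\pm\cos k_\pm\cos q_\pm-4\prod_\pm\sin k_\pm\sin q_\pm .
$$
In the denominator of Eq. (9) we use $\xi^2\ge\epsilon\epsilon'$. Let $P_1=\cos q_+\cos q_-$ and $P_2=|\sin q_+\sin q_-|$.

Where both factors of $\epsilon\epsilon'$ are positive, $|\xi|$ equals $4P_1|\cos k_+\cos k_-|$ plus a term odd in $k_+$, which averages to zero. The substitution $\sin k_\pm=\cos q_\pm\sin k_\pm'$ then bounds the contribution of this region by
$$
\Big\langle \frac{P_1^2|\epsilon|}{u^2+P_1^2\epsilon^2}\Big\rangle<\frac1g .
$$
Where both factors are negative, exchanging sines and cosines gives the same average with $P_2$ in place of $P_1$. That average is at most $P_2^2\langle|\epsilon|\rangle/u^2$. Hence
$$
D_{\mathbf q}(u)>1-\gamma_{\mathbf q}-\gamma_{\mathbf q}P_2^2\,\frac{g\langle|\epsilon|\rangle}{u^2}. \tag{A1}
$$
On the diagonal $P_2=0$, which settles the first case.

For $0<P_2<1/2$ we have $\gamma_{\mathbf q}\le(1-2P_2)^2$, and so
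$$
\frac{1-\gamma_{\mathbf q}}{\gamma_{\mathbf q}P_2^2}\ge\frac{4(1-P_2)}{P_2(1-2P_2)^2}\ge\frac4{P_2(1-P_2)(1-2P_2)}\ge24\sqrt3>41 .
$$
Since $N\ge1/4\pi$ throughout the band,
$$
g\Big\langle\frac{|\epsilon|}{\epsilon^2+g/25}\Big\rangle\ge\frac g{4\pi}\ln\Big(1+\frac{400}g\Big).
$$
The right side increases with $g$ and exceeds one at $g=5/2$. For $V_f\ge5/4$, Eq. (1) therefore gives $u^2>g/25$. Then $g\langle|\epsilon|\rangle/u^2<400/\pi^2<41$, and the right side of Eq. (A1) is positive.
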